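\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sk}{\operatorname{Sk}_s}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Op}{\hat{\mathcal O}}
\newcommand{\PP}{\mathcal P}

\title{A short proof that the genus two DAHA\\ specialises to the skein algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooke and Samuelson proved that the genus two spherical double affine Hecke algebra of Arthamonov and Shakirov becomes, at $t=q$, the Kauffman bracket skein algebra of the closed genus two surface. We give a short proof which uses no recoupling theory. The action of a meridian on the skein module of the handlebody is determined by its relations with three curves and by its values on four monomials. The corresponding difference operator satisfies the same relations and takes the same values.
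\end{abstract}

\section{Introduction}

Let $R=\mathbb Q(s)$. The Kauffman bracket skein module $\Sk(M)$ of an oriented 3-manifold $M$ is the $R$-span of the isotopy classes of framed links in $M$, modulo the relations
\[
L_\times=sL_0+s^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(s^2+s^{-2})L .
\]
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$. For a surface $\Sigma$, stacking makes $\Sk(\Sigma):=\Sk(\Sigma\times[0,1])$ an algebra, and $\Sk(\partial M)$ acts on $\Sk(M)$.

By work of Frohman and Gelca \cite{FG00}, the skein algebra of the torus is the $t=q$ specialisation of the spherical double affine Hecke algebra (DAHA) of type $A_1$. This paper concerns the analogous statement in genus two. From now on $H$ is the genus two handlebody and $\Sigma=\partial H$.

\subsection{The genus 2 double affine Hecke algebra}

Arthamonov and Shakirov \cite{AS19} attach an operator $\Op_\gamma$, depending on parameters $q$ and $t$, to each of six curves $A_1,A_2,A_3,B_1,B_2,B_3$ on $\Sigma$. These operators act on a polynomial ring
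\[
\PP=R[X_1,X_2,X_3],\qquad X_r=x_r+x_r^{-1},
\]
and the algebra they generate is the \emph{genus two spherical DAHA}.\footnote{Our $B_1,B_2,B_3$ are the curves $B_{23},B_{13},B_{12}$ of \cite{AS19,CS21}, and our $x_1,x_2,x_3$ are their $x_{23},x_{13},x_{12}$. As in \cite{CS21}, the specialised algebra is the one generated by the specialised operators.} The ring $\PP$ has a basis of genus two Macdonald polynomials $\Psi_{i,j,k}$. On the topological side, $\Sk(H)$ is the polynomial ring $R[B_1,B_2,B_3]$, and it has a basis of coloured theta graphs $n(i,j,k)$. We reprove the following results of Cooke and Samuelson \cite[Thm.~3, Thm.~5.10, Cor.~5.11]{CS21}.

\begin{introthm}\label{thm:main}
Let $q=t=s^4$. The ring isomorphism
\[
\varphi:\Sk(H)\to\PP,\qquad B_r\mapsto -X_r,
\]
carries the action of each of the six curves $\gamma$ to $-\Op_\gamma$. Consequently the Arthamonov--Shakirov algebra is isomorphic to the image of $\Sk(\Sigma)$ in $\End_R\Sk(H)$. Moreover $\varphi(n(i,j,k))=\alpha(i,j,k)^{-1}\Psi_{i,j,k}$, with $\alpha$ given by \eqref{eq:alpha}.
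\end{introthm}

L\^e \cite{Le21} proved that the skein algebra of the boundary of a handlebody acts faithfully on the skein module of the handlebody when $s$ is not a root of unity. As in \cite{CS21}, this gives the following corollary. So as not to depend on that theorem, we also prove the case we need in Appendix~\ref{app:faithful}.

\begin{introcor}
At $q=t=s^4$, the assignment $\gamma\mapsto-\Op_\gamma$ extends to an isomorphism from $\Sk(\Sigma)$ to the Arthamonov--Shakirov algebra.
\end{introcor}

\subsection{Comparison with earlier work}

The proof in \cite{CS21} diagonalises the curves $A_r$. It computes the matrices of the $B_r$ in the theta basis using the Masbaum--Vogel identities for Jones--Wenzl idempotents. It then constructs the rescaling $\alpha$, shows that it is well defined, solves its recursion, and compares four families of matrix coefficients. The later work that we know of, such as \cite{Art23,ACD24,Hik25,Sar26}, refers to \cite{CS21} for the result.

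We work with monomials in the $B_r$. There is then nothing to prove about the $B_r$, and a cubic relation reduces the comparison for $A_1$ to the four vectors $1,B_2,B_3,B_2B_3$. No diagram with more than two crossings is resolved in the proof of Theorem~\ref{thm:main}. Jones--Wenzl idempotents enter only in its last assertion, whose statement involves them, and the matrix coefficients in the theta basis come out as a consequence. We do not revisit the results of \cite{CS21} on the dumbbell basis and on restriction to subsurfaces, which play no part in the isomorphism.

Several ingredients are borrowed. The cubic relation is contained in the Bullock--Przytycki presentation for the one-holed torus \cite{BP00}, and for the difference operators it is in \cite[Lem.~12]{AS19}. Cooke and Samuelson themselves recognise modules from such relations and initial values in their treatment of the rank one DAHAs \cite[\S4.1]{CS21}. Our observation is that this idea settles the genus two comparison when applied to one meridian at a time. The pairing in Section~\ref{sec:pieri} adapts the duality between difference equations and Pieri rules from Macdonald theory \cite[Ch.~VI, \S6]{Mac95}; see \cite{DFK23} for genus two.

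Section~\ref{sec:background} contains the background on skein algebras. In Section~\ref{sec:loops} we characterise the action of a meridian, and in Section~\ref{sec:AS} we prove Theorem~\ref{thm:main}. The appendix treats faithfulness.

\section{Background}\label{sec:background}

We use the constants
\[
v=s^2,\qquad \delta=v-v^{-1},\qquad [n]=\frac{v^n-v^{-n}}{\delta},\qquad \mu_n=v^{n+1}+v^{-n-1}.
\]
They satisfy $\mu_0=[2]$, $\mu_2=[2]\mu_1-\mu_0$ and $\mu_2-\mu_0=[2]\delta^2$. A \emph{multicurve} on a surface is a union of disjoint non-contractible simple closed curves, taken up to isotopy. Multicurves, including the empty one, form a basis of the skein algebra \cite{PS00}.

\subsection{The skein module of the handlebody}

Let $F$ be a pair of pants with boundary circles $B_1,B_2,B_3$. Choose disjoint arcs $e_1,e_2,e_3$ in $F$, with $e_r$ joining the two boundary circles other than $B_r$. Take $H=F\times[0,1]$. The six curves on $\Sigma=\partial H$ are
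\[
A_r=\partial(e_r\times[0,1]),\qquad B_r=B_r\times\{\tfrac12\}\qquad(r=1,2,3).
\]
The curves $A_r$ and $B_{r'}$ cross once if $r\ne r'$, and all other pairs are disjoint. Every multicurve in $F$ consists of parallel copies of boundary circles. Hence
\[
\Sk(H)=R[B_1,B_2,B_3],
\]
and $B_r\in\Sk(\Sigma)$ acts as multiplication by the variable $B_r$.

\subsection{The cubic relation}

For elements $\beta,\gamma$ of an $R$-algebra, put
\[
\Gamma(\beta,\gamma)=\beta^2\gamma-[2]\beta\gamma\beta+\gamma\beta^2+\delta^2\gamma .
\]
This is the result of applying $Q(y,z)=y^2-[2]yz+z^2+\delta^2$ to $\gamma$, where $y$ and $z$ act as left and right multiplication by $\beta$. The polynomial $Q$ factors after a substitution:
\begin{equation}\label{eq:Q}
Q(w+w^{-1},z)=(z-vw-v^{-1}w^{-1})(z-v^{-1}w-vw^{-1}).
\end{equation}
The relation $\Gamma(\beta,\gamma)=0$ is unaffected by changing the sign of $\beta$ or $\gamma$, or by reversing the order of multiplication.

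\begin{lem}[cf.~\cite{BP00}]\label{lem:cubic}
If two simple closed curves $\beta,\gamma$ on $\Sigma$ cross exactly once, then $\Gamma(\beta,\gamma)=0$ in $\Sk(\Sigma)$.
\end{lem}
\begin{proof}
Resolving the crossing gives
\begin{equation}\label{eq:twist}
\beta\gamma=(sD+s^{-1}D^{-1})\gamma,\qquad \gamma\beta=(s^{-1}D+sD^{-1})\gamma,
\end{equation}
where $D$ is the Dehn twist along $\beta$ in the appropriate direction. The same holds with $D^n\gamma$ in place of $\gamma$, for every $n\in\mathbb Z$. Put $w=s^{-1}D^{-1}$. On the span of the curves $D^n\gamma$, left multiplication by $\beta$ is $w+w^{-1}$ and right multiplication is $vw+v^{-1}w^{-1}$. Now apply \eqref{eq:Q}.
\end{proof}

\subsection{Generation of the skein algebra}

The next lemma and its proof are due to Santharoubane \cite{San24}.

\begin{lem}\label{lem:gen}
The six curves $A_r,B_r$ generate $\Sk(\Sigma)$.
\end{lem}
\begin{proof}
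Let $S$ be the subalgebra they generate. In \eqref{eq:twist}, both $D\gamma$ and $D^{-1}\gamma$ are linear combinations of $\beta\gamma$ and $\gamma\beta$. So the twists along the six curves, and their inverses, preserve $S$. The twists along the chain $A_1,B_3,A_2,B_1,A_3$ generate the mapping class group \cite{Hum79}, and hence $S$ contains every non-separating curve. A non-contractible separating curve $\sigma$ bounds a one-holed torus. Choose $\beta,\gamma$ in this torus crossing once. Resolving the two crossings of $(D\gamma)(D^{-1}\gamma)$ gives $\sigma$ plus a linear combination of $1,\beta^2,\gamma^2$, so $\sigma\in S$. Thus $S$ contains all multicurves.
\end{proof}

\section{Loop Actions}\label{sec:loops}

We state the following theorem for $A_1$. The statement and proof apply to $A_2$ and $A_3$ after permuting indices.

\begin{thm}\label{thm:char}
The action of $A_1$ is the unique $R$-linear operator $E$ on $R[B_1,B_2,B_3]$ such that
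\begin{enumerate}
\item[(a)] $E$ commutes with $B_1$, and $\Gamma(B_2,E)=\Gamma(B_3,E)=0$;
\item[(b)] $E(1)=-\mu_0$, $\ E(B_r)=-\mu_1B_r$ for $r=2,3$, and $E(B_2B_3)=-\mu_2B_2B_3-\delta^2B_1$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (a) says that for every polynomial $f$ and for $r=2,3$,
\begin{equation}\label{eq:rec}
E(B_1f)=B_1E(f),\qquad E(B_r^2f)=[2]B_rE(B_rf)-(B_r^2+\delta^2)E(f).
\end{equation}
By induction on the degree, these rules determine $E$ on every monomial from its values on $1,B_2,B_3,B_2B_3$. This proves uniqueness.

The action of $A_1$ satisfies (a) by Lemma~\ref{lem:cubic} and because $A_1$ is disjoint from $B_1$. For (b), note that $A_1$ acts by adding a $0$-framed ring around the strands which pass through the disc $e_1\times[0,1]$. An empty ring equals $-\mu_0$. The four smoothings of a ring around one strand multiply that strand by $-(s^2+s^{-2})[2]+2=-\mu_1$. This gives the first three values.

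A ring around two strands equals $\lambda\,\mathrm{id}+\nu\,U$ for some $\lambda,\nu\in R$, where $\mathrm{id}$ is the pair of parallel strands and $U$ is the cup--cap tangle. We can find $\lambda$ and $\nu$ without resolving any crossings. Inserting $U$ into two parallel copies of $B_2$ gives one trivial circle, so
\[
A_1\cdot B_2^2=\lambda B_2^2-[2]\nu .
\]
On the other hand, \eqref{eq:rec} with $f=1$ gives
\[
A_1\cdot B_2^2=-[2]\mu_1B_2^2+\mu_0(B_2^2+\delta^2)=-\mu_2B_2^2+[2]\delta^2 .
\]
Thus $\lambda=-\mu_2$ and $\nu=-\delta^2$. Inserting $U$ into $B_2B_3$ forms the band sum of $B_2$ and $B_3$ along $e_1$, which is $B_1$. This gives the fourth value.
\end{proof}

\section{The Arthamonov--Shakirov Genus Two DAHA}\label{sec:AS}

Throughout this section $q^{1/2}=t^{1/2}=v$. The operators $\Op_{A_r}$ are defined in \cite{AS19} as difference operators, whereas \cite{CS21} specifies them by their eigenvalues on the $\Psi_{i,j,k}$. The two descriptions agree by \cite[Prop.~13]{AS19}, but we will not use that result: we apply Theorem~\ref{thm:char} to each of them.

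Transported by $\varphi$, Theorem~\ref{thm:char} says that $-\varphi A_1\varphi^{-1}$ is the unique operator $E$ on $\PP$ satisfying
\begin{gather}
EX_1=X_1E,\qquad \Gamma(X_2,E)=\Gamma(X_3,E)=0,\label{eq:rels}\\
E(1)=\mu_0,\qquad E(X_r)=\mu_1X_r\ \ (r=2,3),\qquad E(X_2X_3)=\mu_2X_2X_3-\delta^2X_1.\label{eq:values}
\end{gather}

\subsection{Difference operators}

Let $T_r$ be the automorphism of $R(x_1,x_2,x_3)$ which sends $x_r$ to $vx_r$ and fixes the other variables.

\begin{defn}[{\cite[Defs.~9, 10]{AS19}}]
Let $\Op_{B_r}$ be multiplication by $X_r$, let
\begin{equation}\label{eq:OA}
\Op_{A_1}=\sum_{a,b=\pm1}ab\,\frac{vx_2^ax_3^b+v^{-1}x_2^{-a}x_3^{-b}-X_1}{(x_2-x_2^{-1})(x_3-x_3^{-1})}\,T_2^aT_3^b,
\end{equation}
and define $\Op_{A_2},\Op_{A_3}$ by permuting indices. The \emph{Arthamonov--Shakirov algebra} at $q=t=s^4$ is the $R$-algebra generated by these six operators.
\end{defn}

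In \eqref{eq:OA} we have multiplied out the numerator used in \cite{AS19}. The shifts $T^n=T_1^{n_1}T_2^{n_2}T_3^{n_3}$ restrict to distinct ring homomorphisms $\PP\to R(x_1,x_2,x_3)$. By linear independence of characters, a difference operator is therefore determined by its restriction to $\PP$.

\begin{thm}\label{thm:compare}
For each of the six curves $\gamma$, the operator $\Op_\gamma$ preserves $\PP$ and acts there as $-\varphi\gamma\varphi^{-1}$. Hence the Arthamonov--Shakirov algebra is isomorphic to the image of $\Sk(\Sigma)$ in $\End_R\Sk(H)$.
\end{thm}
\begin{proof}
The claim for the $B_r$ is the definition of $\varphi$, so by symmetry it suffices to treat $A_1$. Each summand of \eqref{eq:OA} commutes with $X_1$. For $r=2,3$, multiplying a summand on the right by $X_r$ is the same as multiplying it on the left by $v^{\pm1}x_r+v^{\mp1}x_r^{-1}$. By \eqref{eq:Q} with $w=x_r$, each summand satisfies \eqref{eq:rels} as an operator on rational functions.

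To find the four values, write $\partial g=(g(x)-g(x^{-1}))/(x-x^{-1})$, and let $\partial_r$ be this operation in the variable $x_r$. Any $f\in\PP$ is invariant under each inversion $x_r\mapsto x_r^{-1}$, so \eqref{eq:OA} reads
\[
\Op_{A_1}f=\partial_2\partial_3\Big(\big(vx_2x_3+v^{-1}x_2^{-1}x_3^{-1}-X_1\big)\,T_2T_3f\Big).
\]
On monomials in $X_2,X_3$ the variables separate in each of the three terms. In one variable, with $TX=vx+v^{-1}x^{-1}$, we have
\[
\begin{array}{c|ccc}
g&\partial(x\,Tg)&\partial(x^{-1}Tg)&\partial(Tg)\\ \hline
1&1&-1&0\\
X&vX&-v^{-1}X&\delta
\end{array}
\]
So $\Op_{A_1}$ sends $1$ to $v+v^{-1}$, sends $X_r$ to $(v^2+v^{-2})X_r$ for $r=2,3$, and sends $X_2X_3$ to $(v^3+v^{-3})X_2X_3-\delta^2X_1$. This is \eqref{eq:values}.

The recursion \eqref{eq:rec}, with $X_r$ in place of $B_r$, now shows that $\Op_{A_1}$ preserves $\PP$, and Theorem~\ref{thm:char} identifies it with $-\varphi A_1\varphi^{-1}$. The last assertion follows from Lemma~\ref{lem:gen}.
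\end{proof}

This proves the isomorphism in Theorem~\ref{thm:main}. It remains to match the two distinguished bases.

\subsection{Genus two Macdonald polynomials}\label{sec:pieri}

A triple $(i,j,k)$ is \emph{admissible} if
\[
d_1=\frac{j+k-i}2,\qquad d_2=\frac{i+k-j}2,\qquad d_3=\frac{i+j-k}2
\]
are non-negative integers. We write $|d|=d_1+d_2+d_3$ and $(I,J,K)=(i+1,j+1,k+1)$.

\begin{defn}[{\cite[Def.~2]{AS19}, \cite[\S5]{CS21}}]
The polynomials $\Psi_{i,j,k}\in\PP$, indexed by admissible triples, are defined by $\Psi_{0,0,0}=1$, the Pieri rule
\begin{equation}\label{eq:pieri}
X_3\Psi_{i,j,k}=\sum_{a,b=\pm1}C_{a,b}(i,j,k)\,\Psi_{i+a,j+b,k},
\end{equation}
and the rules for $X_1,X_2$ obtained by permuting indices. Terms with non-admissible indices are omitted. At $q=t=s^4$ the coefficients are
\[
C_{a,b}(i,j,k)=\frac{ab\,N_{a,b}}{[I+a][J+b]},\qquad
N_{a,b}=\Big[\frac{aI+bJ+1+K}2\Big]\Big[\frac{aI+bJ+1-K}2\Big].
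\]
\end{defn}

Only the term $a=b=1$ of \eqref{eq:pieri} increases $|d|$, and its coefficient is
\[
C_{1,1}(i,j,k)=\frac{[\,|d|+2\,][d_3+1]}{[i+2][j+2]}\neq0 .
\]
With $[n]!=[1][2]\cdots[n]$, induction on $|d|$ therefore gives
\begin{gather}
\Psi_{i,j,k}=\alpha(i,j,k)\,(-X_1)^{d_1}(-X_2)^{d_2}(-X_3)^{d_3}+(\text{terms of degree}<|d|),\label{eq:lead}\\
\alpha(i,j,k):=(-1)^{|d|}\frac{[i+1]!\,[j+1]!\,[k+1]!}{[d_1]!\,[d_2]!\,[d_3]!\,[\,|d|+1\,]!}.\label{eq:alpha}
\end{gather}
In particular the $\Psi_{i,j,k}$ form a basis of $\PP$. The function $\alpha$ is that of \cite[Def.~5.5]{CS21}; here it arises as a leading coefficient.

\begin{prop}\label{prop:eigen}
The operators $\Op_{A_1},\Op_{A_2},\Op_{A_3}$ multiply $\Psi_{i,j,k}$ by $\mu_i,\mu_j,\mu_k$ respectively. Thus they are the operators used in \cite{CS21}.
\end{prop}
\begin{proof}
Define $E$ by $E\Psi_{i,j,k}=\mu_i\Psi_{i,j,k}$. By symmetry and Theorem~\ref{thm:compare}, it suffices to check \eqref{eq:rels} and \eqref{eq:values} for $E$.

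The Pieri rules give $\Psi_{0,1,1}=[2]X_1$, $\Psi_{1,0,1}=[2]X_2$ and $\Psi_{1,1,0}=[2]X_3$. Since $C_{-1,1}(1,0,1)=1/[2]$, the rule for $X_3\Psi_{1,0,1}$ shows that $[2]X_2X_3-X_1$ is a multiple of $\Psi_{2,1,1}$. Together with $\mu_2-\mu_0=[2]\delta^2$, this gives \eqref{eq:values}.

We obtain \eqref{eq:rels} by transposition. Define a bilinear form on $\PP$ by
\[
\langle\Psi_{i,j,k},f\rangle=[I][J][K]\,f(v^I,v^J,v^K),
\]
where $f$ is regarded as a function of $(x_1,x_2,x_3)$. At this point $(X_1,X_2,X_3)$ takes the value $(\mu_i,\mu_j,\mu_k)$. These values are distinct for distinct triples, so $\langle g,\cdot\rangle=0$ implies $g=0$. We claim that
\begin{equation}\label{eq:adjoint}
\langle Eg,f\rangle=\langle g,X_1f\rangle,\qquad \langle X_rg,f\rangle=\langle g,\Op_{A_r}f\rangle\quad(r=1,2,3).
\end{equation}
The first identity is clear. For the second we may take $r=3$ and $g=\Psi_{i,j,k}$. At $(v^I,v^J,v^K)$, the fraction in the $(a,b)$ term of $\Op_{A_3}$ has numerator $\delta^2N_{a,b}$ and denominator $\delta^2[I][J]$. Hence
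\[
\langle\Psi_{i,j,k},\Op_{A_3}f\rangle=[K]\sum_{a,b=\pm1}ab\,N_{a,b}\,f(v^{I+a},v^{J+b},v^K).
\]
By \eqref{eq:pieri} this is $\langle X_3\Psi_{i,j,k},f\rangle$, provided $N_{a,b}=0$ for the omitted terms. The terms $(a,b)=(1,-1),(-1,1),(-1,-1)$ are omitted exactly when $d_1,d_2,d_3$ respectively vanish, and the corresponding $N_{a,b}$ have the factors $[-d_1],[-d_2],[-d_3]$. This proves \eqref{eq:adjoint}.

It follows that
\[
\langle\Gamma(X_r,E)g,f\rangle=\langle g,\Gamma(\Op_{A_r},X_1)f\rangle .
\]
For $r=2,3$ the curves $A_r$ and $B_1$ cross once, so the right side vanishes by Lemma~\ref{lem:cubic} and Theorem~\ref{thm:compare}. In the same way $E$ commutes with $X_1$, because $X_1$ commutes with $\Op_{A_1}$.
\end{proof}

\subsection{The theta basis}

The multicurve $B_1^{d_1}B_2^{d_2}B_3^{d_3}$ crosses the arcs $e_1,e_2,e_3$ in $i,j,k$ strands. The skein $n(i,j,k)$ is obtained by inserting a Jones--Wenzl idempotent into each of these three bundles. We need two textbook properties of the idempotent on $m$ strands \cite[Chs.~13, 14]{Lic97}. It is the identity plus a combination of crossingless tangles with fewer than $m$ through strands, and a ring around it multiplies it by $-\mu_m$.

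\begin{cor}\label{cor:theta}
For every admissible triple, $\varphi(n(i,j,k))=\alpha(i,j,k)^{-1}\Psi_{i,j,k}$.
\end{cor}
\begin{proof}
By the second property and Theorem~\ref{thm:compare}, the operators $\Op_{A_r}$ multiply $\varphi(n(i,j,k))$ by $\mu_i,\mu_j,\mu_k$. By Proposition~\ref{prop:eigen}, it is therefore a multiple of $\Psi_{i,j,k}$. By the first property, $n(i,j,k)-B_1^{d_1}B_2^{d_2}B_3^{d_3}$ is a combination of multicurves meeting $e_1\cup e_2\cup e_3$ in fewer than $2|d|$ points. Each component meets these arcs at least twice, so such multicurves are monomials of degree less than $|d|$. Comparison with \eqref{eq:lead} determines the multiple.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
Applying $\varphi^{-1}$ to \eqref{eq:pieri} gives
\[
B_3\cdot n(i,j,k)=-\sum_{a,b=\pm1}C_{a,b}(i,j,k)\,\frac{\alpha(i+a,j+b,k)}{\alpha(i,j,k)}\;n(i+a,j+b,k).
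\]
For $(a,b)=(1,1),(1,-1),(-1,1),(-1,-1)$ the coefficients simplify to
\[
1,\qquad-\frac{[d_1]^2}{[j][j+1]},\qquad-\frac{[d_2]^2}{[i][i+1]},\qquad\frac{[d_3]^2[\,|d|+1\,]^2}{[i][i+1][j][j+1]}.
\]
These are the coefficients which \cite{CS21} computes diagrammatically as the first step of its proof.
\end{rmk}

\appendix
\section{Faithfulness of the Action}\label{app:faithful}

This appendix replaces the citation of \cite{Le21} in the deduction of the Corollary from Theorem~\ref{thm:main}. The strategy of separating multicurves by leading terms in Dehn--Thurston coordinates is that of \cite{CM12,Le21,DS22}. The difference operators spare us from computing those terms.

The \emph{type} of a multicurve on $\Sigma$ is the triple $m=(m_1,m_2,m_3)$ of its geometric intersection numbers with the pants curves $B_1,B_2,B_3$. We order types coordinatewise. On multicurves of type $m$, define commuting operations $\tau_r$ as follows. If $m_r>0$, then $\tau_r$ cuts along $B_r$ and reglues with the $m_r$ strands shifted by one place. If $m_r=0$, then $\tau_r$ adds a copy of $B_r$. The Dehn--Thurston theorem \cite[\S1.2]{PH92} says that the types are the triples of non-negative integers with even sum, and that for a suitable $\gamma_m$ the multicurves of type $m$ are listed without repetition by
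\[
\tau_1^{p_1}\tau_2^{p_2}\tau_3^{p_3}\gamma_m,\qquad p_r\in\mathbb Z,\quad p_r\ge0\text{ if }m_r=0 .
\]

If $\gamma$ has type $m$ and $m_r>0$, then with the appropriate direction for $\tau_r$,
\begin{equation}\label{eq:frac}
B_r\gamma\equiv(s^{m_r}\tau_r+s^{-m_r}\tau_r^{-1})\gamma,\qquad
\gamma B_r\equiv(s^{-m_r}\tau_r+s^{m_r}\tau_r^{-1})\gamma
\end{equation}
modulo the span of multicurves meeting $B_r$ fewer than $m_r$ times. Indeed, the displayed terms come from smoothing all $m_r$ crossings in the same way, and every other smoothing has an arc which turns back. The span in question is preserved by multiplication by $B_r$ on either side.

\begin{prop}
The action of $\Sk(\Sigma)$ on $\Sk(H)$ is faithful.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:compare}, each $u\in\Sk(\Sigma)$ acts on $\PP$ as a unique difference operator $\sum_{n\in\mathbb Z^3}c_n(u)T^n$. Only $n$ with even sum occur, since this is so for the generators. We have
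\begin{equation}\label{eq:cn}
c_n(B_ru)=-X_r\,c_n(u),\qquad c_n(uB_r)=-(v^{n_r}x_r+v^{-n_r}x_r^{-1})\,c_n(u).
\end{equation}
Let $\gamma$ be a multicurve of type $m$.

\emph{Step 1: $c_n(\gamma)=0$ if $|n_r|>m_r$ for some $r$.} We use induction on $m_r$. Let $Q'$ be the polynomial $Q$ with $v$ replaced by $v^{m_r}$, and apply it to $\gamma$, with its variables acting as left and right multiplication by $B_r$. If $m_r=0$, the result is zero. Otherwise, \eqref{eq:frac} and \eqref{eq:Q} with $w=s^{-m_r}\tau_r^{-1}$ show that the result is a combination of multicurves meeting $B_r$ fewer than $m_r$ times. In both cases $c_n$ kills it, so \eqref{eq:cn} gives
\[
Q'(X_r,\,v^{n_r}x_r+v^{-n_r}x_r^{-1})\,c_n(\gamma)=0 .
\]
The first factor is non-zero by \eqref{eq:Q}, since $n_r\ne\pm m_r$.

\emph{Step 2: the effect of twisting.} If $m_r>0$, then \eqref{eq:frac} gives
\[
s^{m_r}B_r\gamma-s^{-m_r}\gamma B_r\equiv(v^{m_r}-v^{-m_r})\tau_r\gamma ,
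\]
and $c_m$ kills the error terms by Step 1. If $m_r=0$, then $\tau_r\gamma=B_r\gamma$. So by \eqref{eq:cn},
\begin{equation}\label{eq:tau}
c_m(\tau_r\gamma)=
\begin{cases}
-s^{-m_r}x_r^{-1}\,c_m(\gamma)&\text{if }m_r>0,\\
-X_r\,c_m(\gamma)&\text{if }m_r=0.
\end{cases}
\end{equation}

\emph{Step 3: $c_m(\gamma_m)\ne0$.} By Steps 1 and 2, it suffices to find a combination $u$ of multicurves of type at most $m$ with $c_m(u)\ne0$. The set of types for which this is possible contains $0$. It is closed under addition, because $\gamma_m\gamma_{m'}$ involves only types at most $m+m'$, and Step 1 gives
\[
c_{m+m'}(\gamma_m\gamma_{m'})=c_m(\gamma_m)\,T^m\big(c_{m'}(\gamma_{m'})\big).
\]
Every type is a sum of permutations of $(0,1,1)$ and $(2,0,0)$. For $(0,1,1)$, take $u=A_1$ and use \eqref{eq:OA}.

For $(2,0,0)$, take $u=\partial(e\times[0,1])$, where $e$ is an arc in $F$ with both ends on $B_1$ which separates $B_2$ from $B_3$. By Step 1, $u$ acts as $f_+T_1^2+f_0+f_-T_1^{-2}$ for some rational functions $f_\pm,f_0$. Conjugating this operator by the inversion $x_1\mapsto x_1^{-1}$ does not change its restriction to $\PP$, so the inversion exchanges $f_+$ and $f_-$. If $f_+$ were zero, $u$ would therefore act as multiplication by $u\cdot1=-[2]$. But $B_1$ crosses $e$ twice, and the two-strand formula in the proof of Theorem~\ref{thm:char} gives $u\cdot B_1=-\mu_2B_1-\delta^2B_2B_3$. Hence $f_+\ne0$.

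By \eqref{eq:tau} and Step 3, the values of $c_m$ on the multicurves of type $m$ are linearly independent over $R$. Now let $u\in\Sk(\Sigma)$ be non-zero, and let $m$ be maximal among the types of the multicurves occurring in $u$. By Step 1, those of other types do not contribute to $c_m(u)$. So $c_m(u)\ne0$, and $u$ does not act as zero.
\end{proof}

\end{document}
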